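# Cuspidal representations and discrete Arthur packets for $p$-adic reductive groups

Claude

*Autonomous unpublished manuscript*

The aim of this paper is to describe, for an arbitrary reductive $p$-adic group, the Arthur packets whose infinitesimal parameter is that of a discrete series, and to locate the cuspidal representations in them.

For classical groups this is the work of Mœglin. In [M1], granting some fundamental lemmas and a hypothesis on stable distributions, she showed that the cuspidal representations of $SO(2n+1)$ correspond to discrete parameters without gaps, equipped with an alternating character. In [M2], [M3] she went on to construct the packets of the Arthur parameters whose restriction to the diagonal is discrete, and found that they have multiplicity one. Her method relies on $GL(n)$ and on Jordan blocks. The method given here works in every type. It applies to the microlocal packets of Adams–Barbasch–Vogan and Vogan ([ABV], [V], [CFMMX]).

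Let $F$ be a $p$-adic field, with no condition on $p$, and let $G$ be a quasi-split connected reductive group over $F$. Let
$$\psi:W_F\times SL(2,\mathbb C)\times SL(2,\mathbb C)\to{}^LG$$
be an Arthur parameter. Its restriction to the diagonal, $\varphi(w,g)=\psi(w,g,g)$, is a tempered parameter with the same infinitesimal parameter $\lambda$. The centralizers satisfy $S_\psi\subset S_\varphi$, which gives a map of component groups $A_\psi\to A_\varphi$.

Following Vogan, an enhanced parameter $\pi$ with infinitesimal parameter $\lambda$ is a simple equivariant perverse sheaf $P(\pi)$ on a vector space $V$. Microlocalization attaches to it a representation $\langle\,\cdot\,,\pi\rangle_\psi$ of $A_\psi$. The packet $\Pi_\psi$ consists of the $\pi$ for which this representation is non-zero, and its dimension is the multiplicity of $\pi$ in the packet. The parameter $\varphi$ corresponds to the open orbit of $V$. For $\rho\in\operatorname{Irr}A_\varphi$, let $r(\rho,\pi)$ be the multiplicity of $P(\pi)$ in the extension by zero of the local system defined by $\rho$. These integers do not depend on $\psi$.

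Write $\sigma_a$ for the irreducible representation of $SL(2,\mathbb C)$ of dimension $a$. Decompose the $\psi(W_F)$-fixed part of $\hat{\mathfrak g}$ as $\bigoplus M_{a,b}\otimes\sigma_a\otimes\sigma_b$, the second factor being Arthur's $SL(2)$. Set
$$\varepsilon_\psi=\prod_{b>a,\ \ b\equiv a\bmod 2}\det M_{a,b}.$$
This is a quadratic character of $A_\psi$.

The first result holds for every $\psi$ (2.2):
$$\bigoplus_\pi\ \langle\,\cdot\,,\pi\rangle_\psi^{\oplus r(\rho,\pi)}\ \simeq\ \rho|_{A_\psi}\otimes\varepsilon_\psi .\tag{A}$$
The second says that when $\varphi$ is discrete, formula (A) sees the whole packet (3.2):
$$\text{for every }\pi\text{ there is a }\rho\text{ with }r(\rho,\pi)>0.\tag{B}$$
For $\varphi$ discrete, the following consequences are proved in Section 4.

1. If $A_\varphi$ is abelian, then $\Pi_\psi$ has multiplicity one and is the image of a canonical map defined on the $L$-packet of $\varphi$.
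2. If $A_\psi=A_\varphi$, there is a canonical bijection from that $L$-packet onto $\Pi_\psi$. Mœglin's generalized Aubert involution plays this role for classical groups.
3. Every irreducible representation of $A_\psi$ occurs in the packet, and so does every cuspidal support compatible with $\lambda$.
4. A cuspidal $(\varphi,\rho)$ belongs to every packet with infinitesimal parameter $\lambda$, and this property characterizes cuspidality. Its character in $\Pi_\psi$ is $\rho|_{A_\psi}\otimes\varepsilon_\psi$.
5. Where the Kazhdan–Lusztig hypothesis is known, every irreducible representation with the infinitesimal parameter of a discrete series is elliptic.

The closest earlier work is as follows.

- For Arthur's packets of classical groups, items 1 to 3 and the Arthur-type case of item 4 come from Mœglin's constructions, with the signs determined by Xu [X]. The comparison of those packets with the microlocal ones is the subject of [CHL], which is not used here.
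- For $G_2$ the packets were computed explicitly in [CFZ].
- Bertoloni Meli and Koshikawa [BMK] attach to each cuspidal local system a vector bundle on the cotangent stack that deforms to the corresponding $\mathcal D$-module. That a cuspidal sheaf is microsupported on the whole conormal variety can be read from their work, so I do not claim this point as new.
- The degeneration in 2.1 is the one behind the "good Lagrangians" of [SKKO] and Ginzburg's formula [Gi].
- The projective $\mathcal D$-modules of 3.2 are standard; see for instance [LW].

To my knowledge, (A), (B) and the resulting classification are new for general groups. Their proofs use no classification of nilpotent orbits or of cuspidal local systems.

The paper falls short of extending the whole of [M1], since it does not establish the local Langlands correspondence where that is still unknown. The theorems are unconditional statements about enhanced parameters. They become statements about representations wherever a correspondence compatible with cuspidal supports is available, for instance for classical groups and for unipotent representations of exceptional groups (see [AMS], [So]). When $\varphi$ is not discrete, (A) describes only part of $\Pi_\psi$; see 4.4.

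## 1. Parameters and microlocal packets

### 1.1 Notation

Let $K$ be the centralizer of $\psi(W_F)$ in $\hat G$. It is reductive, possibly disconnected. The two copies of $SL(2,\mathbb C)$ give commuting triples $(e_D,h_D,f_D)$ and $(e_A,h_A,f_A)$ in its Lie algebra $\mathfrak k$. Put $e=e_D+e_A$ and $h=h_D+h_A$, and let $\mathfrak k_i$ be the $i$-eigenspace of $\operatorname{ad}h$.

Since $\psi(W_F)$ is bounded, the polar decomposition of $\lambda(\mathrm{Frob})$ shows that the centralizer of $\lambda$ and Vogan's space are
$$H=Z_K(h),\qquad V=\mathfrak k_2 .$$
Write $\mathfrak h=\mathfrak k_0$ and $n=\dim V$. The group $H$ has finitely many orbits on $V$, and they are the $L$-parameters with infinitesimal parameter $\lambda$. The orbit $O=H\cdot e$ is open and corresponds to $\varphi$. The stabilizer of $e$ is $S_\varphi$. We write $C_\psi=H\cdot e_D$.

From now on we use only the group $K$ and the two commuting triples. Dividing $K$ by the connected centre of $K^\circ$ changes neither $V$, nor the category of equivariant perverse sheaves, nor the component groups. So we assume that $\mathfrak k$ is semisimple, with Killing form $\kappa$. If $\varphi$ is discrete, $S_\varphi$ is then finite. In that case
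$$\dim\mathfrak h=n\quad\text{and}\quad A_\psi\subset A_\varphi .$$

We identify $V^*$ with $\mathfrak k_{-2}$ by means of $\kappa$. The moment map of $T^*V$ is then $(y,\eta)\mapsto[y,\eta]\in\mathfrak h$. Let $\Lambda$ be its scheme-theoretic fibre over $0$. As a set, $\Lambda$ is the union of the conormal bundles of the orbits, so it has pure dimension $n$.

Let $j:O\to V$ be the inclusion, and let $L_\rho$ be the equivariant local system whose stalk at $e$ is $\rho$. We shall see in 2.1 that $O$ is affine. Hence $j_!L_\rho[n]$ and $Rj_*L_\rho[n]$ are perverse, and
$$r(\rho,\pi)=\bigl[\,j_!L_\rho[n]:P(\pi)\,\bigr].$$

### 1.2 Some results recalled from [ABV], [Gi] and [L]

*Morse groups* ([GM]; [ABV], Chapters 24 and 25). Let $x$ lie in an orbit $C$. Let $(x,\xi)$ be a point of $\Lambda$ that lies on only one irreducible component. Choose a complement $N$ to $[\mathfrak h,x]$ in $V$, a small closed ball $B$ around $x$ in $x+N$, and a much smaller $\delta\neq0$. Put
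$$B_\delta=\{y\in B:\kappa(\xi,y-x)=\delta\}.$$
For an equivariant perverse sheaf $P$, the cohomology $H^i(B,B_\delta;P)$ vanishes unless $i=-\dim C$. Call the remaining group $\operatorname{Ev}_{x,\xi}P$.

This is an exact functor to representations of the component group of the stabilizer of $(x,\xi)$. Its dimension is the multiplicity of $\overline{T^*_CV}$ in the characteristic cycle $CC(P)$. The packet of the orbit $C$ is the set of $\pi$ for which this multiplicity is non-zero.

Suppose that $s\in H$ has finite order and fixes $(x,\xi)$. Choosing $N$ and $B$ stable under $s$, the Lefschetz formula gives
$$(-1)^{\dim C}\operatorname{tr}(s,\operatorname{Ev}_{x,\xi}P)=\int_{B^s\setminus B_\delta^s}\operatorname{tr}(s,P_y)\,d\chi_c .\tag{1}$$
The integral is taken with respect to the compactly supported Euler characteristic, and the trace on the stalk $P_y$ is the alternating trace.

*Ginzburg's formula* ([Gi], §3). Suppose that $O=\{J\ne0\}$ for a polynomial $J$. Let $W$ be the closure in $T^*V\times\mathbb C$ of
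$$\{(y,\ t\,d\log J(y),\ t):y\in O,\ t\in\mathbb C\},$$
and let $W_0$ be its scheme-theoretic fibre at $t=0$. For a local system $L$ on $O$,
$$CC(j_!L[n])=CC(Rj_*L[n])=\operatorname{rank}(L)\,[W_0].\tag{2}$$

*Cuspidal supports* ([L]; [AMS] and [So] for disconnected $K$). The pair $(\varphi,\rho)$ is cuspidal if $\varphi$ is discrete and $\rho$ restricts to a sum of cuspidal representations, in Lusztig's sense, of the component group of $Z_{K^\circ}(e)$. Every enhanced parameter has a cuspidal support. We use three facts, and only for the statements that mention cuspidality.

- **(L1)** If $(\varphi,\rho)$ is cuspidal, then $j_!L_\rho[n]$ is simple.
- **(L2)** There is no non-trivial extension between simple objects with different cuspidal supports.
- **(L3)** A simple $H^\circ$-equivariant perverse sheaf that is not cuspidal is, up to shift, a direct summand of a complex induced from a proper parabolic subalgebra of $\mathfrak k$ containing $h$.

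### 1.3 The covector of an Arthur parameter

Put $z_\psi=(e_D,f_A)$. It lies in $\Lambda$ and is fixed by $S_\psi$. Part (i) below is essentially in [CFMMX]; we need the scheme-theoretic form.

**Lemma.** *(i) The Zariski tangent space of $\Lambda$ at $z_\psi$ has dimension $n$. In particular $\Lambda$ is smooth at $z_\psi$, and $z_\psi$ lies on only one component.*

*(ii) Let $N=V/[\mathfrak h,e_D]$. For $s\in S_\psi$ of finite order, $(-1)^{\dim N-\dim N^s}=\varepsilon_\psi(s)$.*

Consider the complex
$$\mathfrak h\ \xrightarrow{\ \alpha\ }\ V\oplus V^*\ \xrightarrow{\ \beta\ }\ \mathfrak h,$$
where $\alpha(X)=([e_D,X],[f_A,X])$ and $\beta(v,\eta)=[e_D,\eta]-[f_A,v]$. The map $\beta$ is the differential of the moment map at $z_\psi$. Its kernel is therefore the symplectic orthogonal of the image of $\alpha$.

This complex is a graded piece of the Koszul complex of the commuting operators $\operatorname{ad}e_D$ and $\operatorname{ad}f_A$ on $\mathfrak k$. On $\sigma_a\otimes\sigma_b$, the middle cohomology of the Koszul complex is
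$$(\operatorname{coker}e_D\otimes\ker f_A)\ \oplus\ (\ker e_D\otimes\operatorname{coker}f_A).$$
The first term has $h$-weight $2-a-b\le0$, whereas it would need weight $2$ to contribute to our complex. The second has weight $a+b-2\geq0$, whereas it would need weight $-2$. So $\ker\beta=\operatorname{im}\alpha$. This subspace is thus Lagrangian, which proves (i).

The dual of $N$ is the kernel of $\operatorname{ad}e_D$ on $\mathfrak k_{-2}$. The summand $\sigma_a\otimes\sigma_b$ contributes one line to it exactly when $-a-1$ is a weight of $\sigma_b$, that is, when $b>a$ and $b\equiv a \bmod 2$. So $N^*$ is the sum of the corresponding $M_{a,b}$. For such pairs $\sigma_a\otimes\sigma_b$ is orthogonal, and hence $M_{a,b}$ is an orthogonal representation of $S_\psi$. The eigenvalues of $s$ other than $\pm1$ then come in pairs, which gives (ii).

By definition, $\langle\,\cdot\,,\pi\rangle_\psi=\operatorname{Ev}_{z_\psi}P(\pi)$.

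## 2. The tempered parameter inside an Arthur packet

### 2.1 Multiplicity of the conormal bundle

Fix bases of the spaces $\mathfrak k_i$ and put
$$J(y)=\prod_{i>0}\det\bigl((\operatorname{ad}y)^i:\mathfrak k_{-i}\to\mathfrak k_i\bigr)^i .$$
This polynomial does not vanish on $O$, by the representation theory of $\mathfrak{sl}_2$. Conversely, if $J(y)\neq0$, then $\operatorname{ad}y:\mathfrak h\to V$ is onto, so $y\in O$. Thus $O=\{J\neq0\}$, and $O$ is affine.

Under $H^\circ$, the polynomial $J$ transforms by a character with differential
$$X\mapsto\sum_i i\operatorname{tr}(\operatorname{ad}X,\mathfrak k_i)=\kappa(h,X).$$
It follows that for $y\in O$, the covector $d\log J(y)$ is the unique $\eta\in V^*$ with $[y,\eta]=h$.

Let $Z$ be the subscheme of $V\times V^*\times\mathbb C$ defined by
$$[y,\eta]=t\,h .$$
If $(y,\eta,t)\in Z$ and $t\ne0$, then $(y,h,\eta/t)$ is an $\mathfrak{sl}_2$-triple. Hence $y\in O$ and $\eta=t\,d\log J(y)$. So the variety $W$ of 1.2 is the closure of $Z\cap\{t\neq0\}$. It has dimension $n+1$.

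**Proposition.** *For every local system $L$ on $O$, the conormal bundle of $C_\psi$ has multiplicity $\operatorname{rank}L$ in $CC(j_!L[n])$.*

Because the two triples commute, the curve
$$\gamma(t)=(e_D+t\,e_A,\ \ f_A+t\,f_D,\ \ t)$$
lies in $Z$. It passes through $(z_\psi,0)$, so this point belongs to $W$.

By 1.3 (i), the tangent vectors to $Z$ at $(z_\psi,0)$ with $dt=0$ form a space of dimension $n$. The whole tangent space therefore has dimension at most $n+1$. Since $Z$ contains $W$, the scheme $Z$ is smooth at this point and coincides with $W$ near it.

The vector $\gamma'(0)$ shows that $dt\neq0$ on the tangent space. So $W_0$ is smooth at $z_\psi$, and its component through $z_\psi$ has multiplicity one. Now apply 1.2 (2).

### 2.2 The character

**Theorem.** *For every Arthur parameter $\psi$ and every $\rho\in\operatorname{Irr}A_\varphi$,*
$$\operatorname{Ev}_{z_\psi}\bigl(j_!L_\rho[n]\bigr)\simeq\rho|_{A_\psi}\otimes\varepsilon_\psi .$$
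*Equivalently, formula (A) holds.*

Every component of the reductive group $S_\psi$ contains an element $s$ of finite order, so it suffices to compare traces at such elements.

Both triples lie in $\mathfrak k^s$. Everything proved so far therefore applies to the group $(K^s)^\circ$, whose space is $V^s$. In particular $z_\psi$ lies on only one component of the conormal variety of $V^s$. If $N$ is an $s$-stable complement to $[\mathfrak h,e_D]$ in $V$, then $N^s$ is a complement to $[\mathfrak h^s,e_D]$ in $V^s$.

For $y\in O\cap V^s$, the map $\operatorname{ad}y:\mathfrak h\to V$ is onto, and hence so is $\operatorname{ad}y:\mathfrak h^s\to V^s$. So $O\cap V^s$ is the open orbit of $(H^s)^\circ$. It is connected and contains $e$, so the trace of $s$ on the stalks of $L_\rho$ along it is the constant $\operatorname{tr}\rho(s)$.

Apply 2.1 to $(K^s)^\circ$ and the constant local system, together with 1.2 (1) for the identity element. This gives
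$$\int_{B^s\setminus B^s_\delta}\mathbf 1_{O\cap V^s}\,d\chi_c=(-1)^{\dim N^s}.$$
Now apply 1.2 (1) to $s$ and $P=j_!L_\rho[n]$:
$$(-1)^{\dim C_\psi}\operatorname{tr}(s,\operatorname{Ev}_{z_\psi}P)=(-1)^n\,\operatorname{tr}\rho(s)\,(-1)^{\dim N^s}.$$
Since $n-\dim C_\psi=\dim N$, the first assertion follows from 1.3 (ii). Formula (A) then follows from the exactness of $\operatorname{Ev}$.

### 2.3 Tempered members and cuspidal supports

**Corollary.** *Let $\psi$ be arbitrary and let $\rho\in\operatorname{Irr}A_\varphi$.*

*(i) The representation $\langle\,\cdot\,,(\varphi,\rho)\rangle_\psi$ is contained in $\rho|_{A_\psi}\otimes\varepsilon_\psi$.*

*(ii) Every irreducible constituent of $\rho|_{A_\psi}\otimes\varepsilon_\psi$ occurs in $\langle\,\cdot\,,\pi\rangle_\psi$ for some $\pi$ with the same cuspidal support as $(\varphi,\rho)$.*

*(iii) Suppose that $\rho|_{A_\psi}$ is irreducible. Then exactly one $\pi\in\Pi_\psi$ has $r(\rho,\pi)>0$. For this $\pi$ one has $r(\rho,\pi)=1$ and $\langle\,\cdot\,,\pi\rangle_\psi=\rho|_{A_\psi}\otimes\varepsilon_\psi$.*

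By adjunction, $P(\varphi,\rho)$ is the unique simple quotient of $j_!L_\rho[n]$. With the theorem, this gives (i). It also shows that $j_!L_\rho[n]$ is indecomposable. By (L2), all its constituents then have the same cuspidal support, and (ii) follows from (A). Part (iii) is immediate from (A).

We write $D_\psi(\rho)$ for the element of $\Pi_\psi$ given by (iii).

## 3. Discrete infinitesimal parameters

In this section $\varphi$ is discrete, so $\dim\mathfrak h=n$. The $n$ components of the moment map cut out the $n$-dimensional scheme $\Lambda$ in a space of dimension $2n$. They therefore form a regular sequence. For $y\in O$, the map $\operatorname{ad}y:V^*\to\mathfrak h$ is bijective.

### 3.1 The whole conormal variety

For an orbit $C$, let $m(C)\ge1$ be the multiplicity of the scheme $\Lambda$ along $\overline{T_C^*V}$.

**Proposition.** *One has $CC(j_!L_\rho[n])=\dim\rho\cdot[\Lambda]$. Moreover $m(C)=1$ if and only if $H$ has an open orbit in $T^*_CV$. This is the case when $C=C_\psi$ for some Arthur parameter $\psi$.*

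The scheme $Z$ of 2.1 is defined by $n$ equations in a space of dimension $2n+1$. Each of its components thus has dimension at least $n+1$. Its fibre at $t=0$ is $\Lambda$, of dimension $n$, so no component lies in that fibre.

Hence $Z$ is an irreducible complete intersection. It is smooth where $t\ne0$, because $\operatorname{ad}y:V^*\to\mathfrak h$ is bijective there. Being Cohen–Macaulay and generically reduced, it is reduced. Thus $Z=W$ and $W_0=\Lambda$, and 1.2 (2) gives the first assertion.

Next, $m(C)=1$ means that the moment map is a submersion at a general point of $T^*_CV$. This happens exactly when the stabilizer of that point is finite, that is, when its orbit has dimension $n$. The last assertion is 1.3 (i).

### 3.2 Every simple object is reached from the open orbit

**Theorem.** *For every $\pi$ with infinitesimal parameter $\lambda$, there is a $\rho\in\operatorname{Irr}A_\varphi$ with $r(\rho,\pi)>0$.*

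We work with $\mathcal D$-modules. Let $\mathcal D$ be the Weyl algebra of $V$, and let $X\mapsto X_V$ be the map $\mathfrak h\to\mathcal D$ given by the action. Since there are finitely many orbits, coherent equivariant $\mathcal D$-modules are regular holonomic. They correspond to equivariant perverse sheaves.

For a finite-dimensional representation $E$ of $H$, put $M(E)=\mathcal D\otimes_{U(\mathfrak h)}E$. It is equivariant, and for every equivariant module $M'$,
$$\operatorname{Hom}(M(E),M')=\operatorname{Hom}_H(E,M').$$
So $M(E)$ is projective, and every simple object is a quotient of some $M(E)$. The key point is the following claim.

$(\ast)$ *A non-zero direct summand $Q$ of $M(E)$ has non-zero restriction to $O$.*

We prove it by deforming the equivariance condition. Let $R=\mathbb C[[c]]$, and let $\chi=\kappa(h,\cdot)$, an $H$-invariant character of $\mathfrak h$. Put
$$M_R=(\mathcal D\otimes R)\otimes_{U(\mathfrak h)\otimes R}(E\otimes R_{c\chi}).$$
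The group $H$ acts algebraically on $M_R$ through its action on $\mathcal D\otimes E$. For $X\in\mathfrak h$, the operator $X_V$ equals the differential of this action plus the scalar $c\chi(X)$.

Filter by the order of differential operators. The Chevalley–Eilenberg complex computing $M_R$ has as associated graded the Koszul complex of the moment map. Since the moment map is a regular sequence,
$$\operatorname{gr}M_R=\mathbb C[\Lambda]\otimes E\otimes R .\tag{1}$$
In particular $M_R$ is free over $R$, and $M_R/cM_R=M(E)$.

The algebra of equivariant endomorphisms of $M_R$ is $\operatorname{Hom}_H(E,M_R)$. By (1) and the reductivity of $H$, it is free over $R$, and its reduction modulo $c$ is $\operatorname{End}M(E)$. The latter is finite-dimensional because $M(E)$ has finite length. As $R$ is complete, idempotents lift. So $Q=Q_R/cQ_R$ for an equivariant direct summand $Q_R$ of $M_R$.

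Suppose that $Q|_O=0$. Over $O$, the scheme $\Lambda$ is the zero section. By (1), $M_R|_O$ is therefore free of finite rank over the domain $\mathbb C[O]\otimes R$. Its summand $Q_R|_O$ is projective of constant rank and vanishes modulo $c$. Hence $Q_R|_O=0$.

Let $k$ be an algebraic closure of $\mathbb C((c))$, and let $Q_k=Q_R\otimes_Rk$. Suppose that $Q_k\neq0$. Take an $H^\circ$-orbit that is open in the support of $Q_k$, and a complex point $y$ of this orbit. Then $y\notin O$.

By Kashiwara's theorem, near this orbit $Q_k$ is the direct image of a non-zero twisted equivariant connection on the orbit. The stabilizer of $y$ acts algebraically on the fibre of this connection. An element $X$ of its Lie algebra acts there by the scalar $-c\chi(X)$, corrected by the trace of $X$ on the normal space. So if $X$ is the differential of a cocharacter of the stabilizer, then $c\chi(X)$ is an integer. As $c$ is transcendental over $\mathbb C$, this forces $\chi(X)=0$.

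Now complete $y$ to an $\mathfrak{sl}_2$-triple $(y,h_y,y')$ with $h_y\in\mathfrak h$ and $y'\in V^*$, taking the zero triple if $y=0$. Let $X=h-h_y$. It is the differential of a cocharacter, and it centralizes the triple. It is non-zero because $y\notin O$. Since $\kappa(h_y,X)=\kappa([y,y'],X)=0$, we get
$$\chi(X)=\kappa(X,X)>0 .$$
This is a contradiction, so $Q_k=0$. As $Q_R$ has no $R$-torsion, $Q_R=0$, and hence $Q=0$. This proves $(\ast)$.

Let $P$ be a simple object. Its projective cover $Q$ is a summand of some $M(E)$. By $(\ast)$, $Q|_O$ has an irreducible quotient, so there is a non-zero map from $Q$ to some $Rj_*L_\rho[n]$. Therefore $P$ is a constituent of $Rj_*L_\rho[n]$. Applying this to the Verdier dual of $P(\pi)$ and dualizing gives the theorem.

## 4. Classification of the discrete Arthur packets

### 4.1 Classification

**Theorem.** *Let $\psi$ be an Arthur parameter whose restriction $\varphi$ to the diagonal is discrete.*

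*(i) For each $\pi\in\Pi_\psi$ there is a $\rho$ such that $\langle\,\cdot\,,\pi\rangle_\psi$ is contained in $\rho|_{A_\psi}\otimes\varepsilon_\psi$. Moreover*
$$\sum_{\pi\in\Pi_\psi}\dim\langle\,\cdot\,,\pi\rangle_\psi\ \le\ \sum_{\rho\in\operatorname{Irr}A_\varphi}\dim\rho .$$

*(ii) Every irreducible representation of $A_\psi$ occurs in some $\langle\,\cdot\,,\pi\rangle_\psi$.*

*(iii) Every cuspidal support that occurs with infinitesimal parameter $\lambda$ occurs in $\Pi_\psi$. The same holds for the packet of any orbit in $V$, of Arthur type or not.*

*(iv) Suppose that every $\rho$ restricts irreducibly to $A_\psi$. Then*
$$D_\psi:\operatorname{Irr}A_\varphi\to\Pi_\psi$$
*is surjective, preserves cuspidal supports, and satisfies $\langle\,\cdot\,,D_\psi(\rho)\rangle_\psi=\rho|_{A_\psi}\otimes\varepsilon_\psi$. In particular, $\Pi_\psi$ has multiplicity one if $A_\varphi$ is abelian, and $D_\psi$ is bijective if $A_\psi=A_\varphi$.*

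By 3.2, each $\pi\in\Pi_\psi$ contributes to the left side of (A) for at least one $\rho$. This gives the first part of (i). Summing the dimensions in (A) over all $\rho$ gives the inequality.

Since $A_\psi\subset A_\varphi$, every irreducible representation of $A_\psi$ occurs in some $\rho|_{A_\psi}\otimes\varepsilon_\psi$. So (ii) follows from 2.3 (ii).

For (iii), take any $\pi$ and choose $\rho$ with $r(\rho,\pi)>0$. All constituents of $j_!L_\rho[n]$ have the cuspidal support of $\pi$, as in 2.3. By 3.1, every conormal bundle lies in the characteristic cycle of one of them.

For (iv), let $\pi\in\Pi_\psi$ and choose $\rho$ with $r(\rho,\pi)>0$. The uniqueness in 2.3 (iii) gives $\pi=D_\psi(\rho)$. If $A_\psi=A_\varphi$, then $\rho$ is recovered from $\langle\,\cdot\,,\pi\rangle_\psi$, so $D_\psi$ is injective.

### 4.2 The cuspidal members

**Theorem.** *Let $\lambda$ be the infinitesimal parameter of a discrete parameter $\varphi$, and let $\pi$ have infinitesimal parameter $\lambda$. The following are equivalent:*

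*(a) $\pi$ is cuspidal;*

*(b) $\pi$ belongs to the packet of every orbit in $V$;*

*(c) $\pi$ belongs to the packets of the open orbit and of the zero orbit.*

*If $\pi=(\varphi,\rho)$ is cuspidal, its multiplicity in the packet of $C$ is $m(C)\dim\rho$. For every Arthur parameter $\psi$ with infinitesimal parameter $\lambda$,*
$$\langle\,\cdot\,,\pi\rangle_\psi=\rho|_{A_\psi}\otimes\varepsilon_\psi .$$

A cuspidal $\pi$ has a discrete parameter, which must be $\varphi$. By (L1), $P(\pi)=j_!L_\rho[n]$. So (b) and the two formulas follow from 3.1 and 2.2. Clearly (b) implies (c).

Assume (c), and suppose that $\pi$ is not cuspidal. The simple $H^\circ$-equivariant constituents of $P(\pi)$ are conjugate under $H$, so each satisfies (c) and none is cuspidal. By (L3), such a constituent is a summand of a complex induced from a proper parabolic subalgebra $\mathfrak p=\mathfrak m\oplus\mathfrak n$, with $h\in\mathfrak m$.

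The microsupport of the induced complex lies in $H^\circ\cdot(\mathfrak p_2\times\mathfrak p_{-2})$. So (c) implies $H^\circ\cdot\mathfrak p_2=V$ and $H^\circ\cdot\mathfrak p_{-2}=V^*$. Hence
$$\dim\mathfrak p_{\pm2}+\dim\mathfrak n_0\ge n .$$
We also have
$$\dim\mathfrak p_2+\dim\mathfrak p_{-2}=n+\dim\mathfrak m_2,\qquad 2\dim\mathfrak n_0=n-\dim\mathfrak m_0 .$$
Adding the two inequalities gives $\dim\mathfrak m_2\ge\dim\mathfrak m_0$. But the group with Lie algebra $\mathfrak m_0$ has an open orbit on $\mathfrak m_2$, and the centre of $\mathfrak m$ is non-zero and acts trivially there. So $\dim\mathfrak m_2<\dim\mathfrak m_0$, a contradiction.

### 4.3 Characters on the elliptic set

In this subsection we identify enhanced parameters with representations of the pure inner forms of $G$, and we assume Vogan's Kazhdan–Lusztig hypothesis [V]. It is a theorem for classical groups and for unipotent representations; see [So].

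Let $C_\pi$ be the orbit of $\pi$, and let $e(\pi)$ be the Kottwitz sign. Consider the pairing of Grothendieck groups
$$(\pi,P(\pi'))=e(\pi)(-1)^{\dim C_\pi}\delta_{\pi,\pi'} .$$
The hypothesis says that under this pairing, the standard modules are dual to the extensions by zero of irreducible local systems, up to the signs $e(\pi)$.

Pair $\pi$ with $j_!L_\rho$. This shows that the tempered representation $\pi(\varphi,\rho)$ has coefficient $(-1)^{\operatorname{codim}C_\pi}r(\rho,\pi)$ in the expansion of $\pi$ in standard modules. The standard modules attached to the other orbits are induced from proper parabolic subgroups. Hence, on the regular elliptic set,
$$\Theta_\pi=(-1)^{\operatorname{codim}C_\pi}\sum_\rho r(\rho,\pi)\,\Theta_{\pi(\varphi,\rho)} .\tag{1}$$

**Corollary.** *(i) If $\varphi$ is discrete, every irreducible representation with infinitesimal parameter $\lambda$ has a non-zero character on the regular elliptic set.*

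*(ii) For every $\psi$ and every $s\in A_\psi$, the following holds on the regular elliptic set of each pure inner form:*
$$\sum_{\pi}(-1)^{\dim C_\pi-\dim C_\psi}\operatorname{tr}\langle s,\pi\rangle_\psi\,\Theta_\pi=(-1)^{\operatorname{codim}C_\psi}\,\varepsilon_\psi(s)\sum_\rho\operatorname{tr}\rho(s)\,\Theta_{\pi(\varphi,\rho)} .$$

Characters of discrete series are linearly independent on the elliptic set, by the orthogonality relations. So (i) follows from (1) and 3.2. For (ii), substitute (1) in the left side and use (A).

### 4.4 Examples

*Odd orthogonal groups.* Let $G=SO(2l+1)$ and $\psi=\bigoplus_i\tau_i\boxtimes\sigma_{a_i}\boxtimes\sigma_{b_i}$, with $\varphi$ discrete. Let $z_i\in A_\psi$ be the element acting by $-1$ on the $i$-th summand only.

For $i\ne i'$ with $\tau_i\simeq\tau_{i'}$, let $n_{ii'}$ be the number of pairs $(a,b)$ such that $b>a$, $\sigma_a\subset\sigma_{a_i}\otimes\sigma_{a_{i'}}$ and $\sigma_b\subset\sigma_{b_i}\otimes\sigma_{b_{i'}}$. Put $n_{ii'}=0$ in all other cases.

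The group $A_\varphi$ is abelian, so 4.1 (iv) applies. For a character $\epsilon$ of $A_\varphi$, viewed as a function on Jordan blocks,
$$\langle z_i,D_\psi(\epsilon)\rangle_\psi=(-1)^{\sum_{i'}n_{ii'}}\prod_{\sigma_c\subset\sigma_{a_i}\otimes\sigma_{b_i}}\epsilon(\tau_i,c).$$
If $\varphi$ has no gaps and $\epsilon$ is alternating, then $D_\psi(\epsilon)$ is the cuspidal representation of [M1] itself, whatever $\psi$ is.

*Exceptional groups.* Take $\psi$ trivial on $W_F$, with $e$ of type $G_2(a_1)$, $F_4(a_3)$ or $E_8(a_7)$. Then $A_\varphi$ is $\mathfrak S_3$, $\mathfrak S_4$ or $\mathfrak S_5$, and the sign character is cuspidal. The corresponding cuspidal unipotent representation lies in every packet with this infinitesimal parameter. It has multiplicity one in those of Arthur type.

In $G_2$ there are two parameters $\psi$ with both triples non-zero, and $A_\psi$ is generated by a transposition. The character $\varepsilon_\psi$ is non-trivial exactly when $e_D$ is a long root vector. So the cuspidal representation has trivial character in that packet and non-trivial character in the other; compare [CFZ].

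*Discreteness is needed.* Take $G=SO(5)$ and $\psi=(\sigma_2\boxtimes\sigma_1)\oplus(\sigma_1\boxtimes\sigma_2)$. Then $H=GL(2,\mathbb C)$, $V=\operatorname{Sym}^2\mathbb C^2$, and $C_\psi$ is the orbit of rank one.

There is exactly one simple object on which $-1\in H$ acts non-trivially. It comes from a rank one local system on $C_\psi$, so it belongs to $\Pi_\psi$ with multiplicity one. It occurs in no $j_!L_\rho[n]$, because $-1$ lies in the identity component of $S_\varphi=O(2,\mathbb C)$. So (B) fails here. Part (ii) of 4.1 fails too, since $A_\psi$ has two characters that are non-trivial on $-1$.

## 5. The case of arbitrary inner forms

Vogan's formalism covers the pure inner forms of $G$. To treat rigid inner forms, one replaces $\hat G$ by a finite central cover, and each centralizer by its inverse image [K]. The inner form carrying an enhanced parameter is read from the character by which $\pi_0(Z^+)$ acts on it. Here $Z^+$ is the inverse image of the Galois invariants of the centre of $\hat G$.

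Our geometric arguments apply to any reductive group $K$ with two commuting triples. So (A), (B) and 4.1 hold without change in this setting.

**Theorem.** *The packet $\Pi_\psi$ has a member on every inner form on which the packet of $\varphi$ has one. If $\varphi$ is discrete, $\Pi_\psi$ has a member on every inner form of $G$.*

The group $Z^+$ is central in $H$ and acts trivially on $V$. It therefore acts on all constituents of $j_!L_\rho[n]$ by the same character as on $\rho$. By (A), one of these constituents belongs to $\Pi_\psi$. This proves the first assertion.

If $\varphi$ is discrete, $\pi_0(Z^+)$ embeds in the component group of the enlarged centralizer of $\varphi$. Each of its characters then occurs in some $\rho$, which proves the second.
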